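\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\title{The strength of Ramsey-type theorems for coloring large sets\\ of arbitrary countable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Nat}{\mathbf{N}}
\newcommand{\RT}{\mathsf{RT}}
\newcommand{\KM}{\mathsf{KM}}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\TS}{\mathsf{TS}}
\newcommand{\RRT}{\mathsf{RRT}}
\newcommand{\TJ}{\mathsf{TJ}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\RCA}{\mathsf{RCA}}
\newcommand{\ACA}{\mathsf{ACA}}
\newcommand{\ATR}{\mathsf{ATR}}
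\newcommand{\rk}{\operatorname{rk}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\maketitle

\begin{abstract}
Carlucci and Zdanowski showed that Ramsey Theorem for exactly $\omega$-large sets is equivalent to closure under the $\omega$-th Turing jump. With Volpi they extended this to the ordinals below $\Gamma_0$, for one system of fundamental sequences. We prove the equivalence in $\RCA_0$ for all infinite well-orders $\alpha$ at once, for all systems of fundamental sequences, and for all $\alpha$-uniform families. Omitting one color out of infinitely many already gives the full strength, so the Thin Set, Free Set and Regressive Ramsey Theorems for these families are also equivalent to closure under the $\alpha$-th jump. So is the Rainbow Ramsey Theorem for exactly $\alpha$-large sets when $\alpha>\omega$, although it is known to be weak for $\alpha=\omega$. We also determine the uniform computational content. If $\alpha=\lambda+n$ is computable and $\lambda$ is a limit, then Ramsey Theorem for exactly $\alpha$-large sets and $k$ colors is Weihrauch equivalent to taking the $\lambda$-th jump and then applying Ramsey Theorem for $(n+1)$-tuples and $k$ colors.
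\end{abstract}

\section{Introduction}

Fix a countable ordinal $\alpha$ and a fundamental sequence $\beta[0],\beta[1],\dots$ for each $\beta\le\alpha$. A finite set $\{x_0<\dots<x_r\}\subseteq\Nat$ is \emph{$\alpha$-large} if $\alpha[x_0]\cdots[x_r]=0$. It is \emph{exactly $\alpha$-large} if, in addition, none of its proper initial segments is $\alpha$-large. These notions come from Ketonen and Solovay \cite{KS}. With $\omega[x]=x$, a set is exactly $\omega$-large when its size exceeds its minimum by one. Our subject is the following theorem, whose $k$-color case we denote by $\RT_k(!\alpha)$.

\begin{theorem}[Nash-Williams \cite{NW}; see also \cite{PR,FN}]
For every infinite $M\subseteq\Nat$ and every finite coloring of the exactly $\alpha$-large sets, there is an infinite $H\subseteq M$ whose exactly $\alpha$-large subsets all have one color.
\end{theorem}

Carlucci and Zdanowski \cite{CZ} proved that $\RT_2(!\omega)$ is equivalent over $\RCA_0$ to closure under the $\omega$-th Turing jump, that is, to $\ACA_0^+$. They conjectured the analogous equivalence for all larger countable ordinals. On the side of computability, Clote \cite{Cl84,Cl86} had earlier bounded the complexity of homogeneous sets for barriers, and had coded transfinite jumps into colorings of particular barriers.

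The theorem of \cite{CZ} has since been strengthened in two directions. Carlucci, Volpi and Zdanowski \cite{CVZ} proved the conjecture for each $\alpha<\Gamma_0$, using a specific nested system of fundamental sequences. Carlucci, Gjetaj, Le Hou\'erou and Levy Patey \cite{CGLP} kept $\alpha=\omega$ and weakened homogeneity. They showed that the Thin Set and Free Set Theorems for exactly $\omega$-large sets still imply $\ACA_0^+$, whereas the Rainbow Ramsey Theorem does not even imply $\ACA_0$. Carlucci and Gjetaj \cite{CG} studied these three principles for higher barriers and constructed computable instances whose solutions avoid prescribed levels of the hyperarithmetical hierarchy.

We prove three results that go beyond this work.

First, we prove the conjecture of \cite{CZ} for every infinite well-order (Theorem~\ref{thm:main}). The quantifier over well-orders is inside $\RCA_0$, and no coherence between the fundamental sequences is assumed. In fact the result holds for a class of families, which we call \emph{graded}, that includes the uniform families of Pudl\'ak and R\"odl \cite{PR}. It holds equally for the Thin Set, Free Set and Regressive Ramsey Theorems.

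Second, we show that the weakness of the Rainbow Ramsey Theorem found in \cite{CGLP} occurs at no infinite ordinal other than $\omega$. For every $\alpha>\omega$, the version for exactly $\alpha$-large sets is equivalent to closure under the $\alpha$-th jump (Theorem~\ref{thm:rainbow}).

Third, we determine what a single application of $\RT_k(!\alpha)$ can do, by computing its Weihrauch degree (Theorem~\ref{thm:weihrauch}). This separates $\alpha$ from $\alpha+2$, which Reverse Mathematics does not, and it refines the result of \cite{CZ} already for $\alpha=\omega$.

\section{Graded families and Ramsey Theorem}\label{sec:prelim}

We first define the families and principles to be studied. We then state the earlier results and record some easy implications. For subsystems of second order arithmetic we refer to \cite{Sim}.

Throughout, $(L,\prec)$ is a well-order with $L\subseteq\Nat$. Its least element is the number $0$ and its greatest element is called $\alpha$. An element of $L$ also stands for the order of its predecessors. The symbols $<$ and $\le$ refer to the usual order of $\Nat$, \emph{even when applied to elements of $L$}. In $\RCA_0$ every nonempty $\Sigma^0_1$-definable subclass of $L$ has a $\prec$-least element, since otherwise a search produces a descending sequence. Finite sets are identified with increasing sequences, and juxtaposition denotes concatenation.

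\begin{definition}
An \emph{$\alpha$-rank} is a function $\rho\colon[\Nat]^{<\omega}\to L$ such that $\rho(\emptyset)=\alpha$, $\rho(sx)\prec\rho(s)$ if $\rho(s)\ne0$, and $\rho(sx)=0$ if $\rho(s)=0$. Its \emph{family} $B$ consists of the sets of rank $0$ whose proper initial segments all have nonzero rank.

Let $\ell(x)$ be the largest $m\le x$ such that, for all $s\subseteq[0,m)$ and all $\beta\in L$ with $\beta<m$,
\begin{equation}\label{eq:ell}
\beta\prec\rho(s)\ \Longrightarrow\ \beta\preceq\rho(sx).
\end{equation}
The family $B$, given together with $\rho$, is \emph{$\alpha$-graded} if $\ell(x)$ tends to infinity.
\end{definition}

Every infinite set has exactly one initial segment in $B$. We write $B|H$ for $\{s\in B: s\subseteq H\}$.

Suppose that, for each $s$, the sequence $x\mapsto\rho(sx)$ is nondecreasing and eventually reaches or passes each $\beta\prec\rho(s)$. Then $B$ is graded, by $\Sigma^0_1$-bounding. This covers the $\alpha$-uniform families of \cite{PR} with their natural ranks.

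It also covers the family $[\Nat]^{!\alpha}$ of exactly $\alpha$-large sets, with $\rho(s)=\alpha[s]:=\alpha[x_0]\cdots[x_r]$ for $s=x_0\dots x_r$. All we require of a \emph{system of fundamental sequences} is that it comes with the set of successors of $L$, that $0[x]=0$ and $(\beta+1)[x]=\beta$, and that for limit $\beta$ the sequence $\beta[x]\prec\beta$ is nondecreasing and cofinal in $\beta$.

Each principle below says that, for every infinite $M$ and every coloring $c$ of the stated kind, there is an infinite $H\subseteq M$ with the stated property.
\begin{itemize}
\item $\RT_k(B)$: for $c\colon B\to k$, the coloring is constant on $B|H$.
\item $\KM(B)$: for $c\colon B\to\Nat$ with $c(s)<\min s$ whenever $\min s>0$, the color of $s\in B|H$ depends only on $\min s$.
\item $\FS(B)$: for $c\colon B\to\Nat$, no $s\in B|H$ has $c(s)\in H\setminus s$ ($H$ is \emph{free}).
\item $\TS(B)$: for $c\colon B\to\Nat$, some color does not occur on $B|H$ ($H$ is \emph{thin}).
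\item $\RRT_k(B)$: for $c\colon B\to\Nat$ that is \emph{$k$-bounded}, i.e., takes each value at most $k$ times, the coloring is injective on $B|H$ ($H$ is a \emph{rainbow}).
\end{itemize}
We write $\RT_k(!\alpha)$, and so on, when $B=[\Nat]^{!\alpha}$. All our lower bounds use only $M=\Nat$.

Let $X'=\{e:\{e\}^X(0){\downarrow}\}$. For $\beta\in L$ the $\beta$-th jump of $X$ is
$$X^{(\beta)}=X\oplus\{\pair{\gamma,e}:\gamma\prec\beta\text{ and }e\in(X^{(\gamma)})'\}.$$
The statement $Y=X^{(\beta)}$ is arithmetical, with $X^{(\gamma)}$ read as the corresponding restriction of $Y$. We write $\J(\beta)$ for $\forall X\exists Y(Y=X^{(\beta)})$. The closest earlier results can now be stated.

\begin{theorem}[Carlucci--Zdanowski \cite{CZ}; Carlucci--Volpi--Zdanowski \cite{CVZ}]
Fix $k\ge2$ and an infinite ordinal $\alpha$ below $\Gamma_0$, with the fundamental sequences of \cite{CVZ}. Over $\RCA_0$ and the well-foundedness of $\alpha$, the principle $\RT_k(!\alpha)$ is equivalent to $\J(\alpha)$.
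\end{theorem}

In \cite{CVZ} well-foundedness is placed on the side of the jump axiom. We keep it as a hypothesis, for the reason given in Remark~\ref{rem:hyp}.

\begin{theorem}[Carlucci--Gjetaj--Le Hou\'erou--Levy Patey \cite{CGLP}]\label{thm:cglp}
Over $\RCA_0$, both $\TS(!\omega)$ and $\FS(!\omega)$ are equivalent to $\J(\omega)$, while $\RRT_k(!\omega)$ does not imply $\ACA_0$.
\end{theorem}

The following implications are proved as in finite dimension (compare \cite{CZ,CG}).

\begin{proposition}[$\RCA_0$]\label{prop:easy}
Let $B$ be the family of an $\alpha$-rank, with $\alpha\neq0$. Each of $\RT_2(B)$, $\KM(B)$ and $\FS(B)$ implies $\TS(B)$. Also, $\RT_k(B)$ implies $\RRT_k(B)$.
\end{proposition}

\begin{proof}
A set homogeneous for $\min(c,1)$ is thin for $c$. If $H$ is free, then $H\setminus\{\min H\}$ omits the color $\min H$. A $2$-coloring is regressive on sets with minimum at least $2$, so $\KM(B)$ and the pigeonhole principle for two colors give $\RT_2(B)$. The last claim is Galvin's argument: color $s$ by the number of $t\in B$ that have a smaller code than $s$ and satisfy $c(t)=c(s)$.
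\end{proof}

We need some standard facts on jumps. $\ACA_0$ proves arithmetical transfinite induction along $L$, and hence the uniqueness of $X^{(\beta)}$. It also proves that each $\beta$ is uniquely of the form $\mu+i$, with $\mu$ zero or a limit and $i\in\Nat$. We then put $3\beta=\mu+3i$. By the \emph{notation} we mean $(L,\prec)$ together with this decomposition and the successor function. The following are provable in $\ACA_0$.

\begin{itemize}
\item[(J1)] $\J(\beta)$ is invariant under isomorphism and passes to initial segments. Moreover, $\J(\beta)$ and $\J(\gamma)$ imply $\J(\beta+\gamma)$. In particular, $\J(\beta)$ implies $\J(\beta+\omega)$ when $\beta$ is infinite.
\item[(J2)] Let $\lambda$ be a limit, let $Z$ compute the notation, and suppose $Z^{(\lambda)}$ exists. Consider a recursion along $\lambda$ in which level $\beta$ is computed uniformly from $(Z\oplus K_\beta)'''$, where $K_\beta$ is the join of the earlier levels. Then the recursion has a solution, uniformly computable from $Z^{(\lambda)}$.
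\end{itemize}
Both are applications of effective transfinite recursion. For (J2), note that $\gamma\prec\beta$ implies $3\gamma+3\preceq3\beta$, and that $3\lambda=\lambda$. The Recursion Theorem therefore gives indices for $K_\beta$ relative to $Z^{(3\beta)}$, and arithmetical transfinite induction shows that they are correct.

Finally, let $B$ be graded. Call a set \emph{spread} if $x<\ell(y)$ whenever $x<y$ both belong to it. Every infinite set uniformly computes, relative to $L$ and $\rho$, an infinite spread subset of itself. Since $\ell(x)\le x$, the function $\ell$ is increasing on a spread set. Induction using \eqref{eq:ell} shows that, if $x_0\dots x_r$ is spread, then
\begin{equation}\label{eq:chain}
\alpha\succ\gamma_0\succ\dots\succ\gamma_r\ \text{ and }\ \gamma_i<\ell(x_i)\text{ for all }i\le r
\quad\Longrightarrow\quad\rho(x_0\dots x_r)\succeq\gamma_r.
\end{equation}

\section{Graded families and Second Order Arithmetic with $\alpha$-jumps}\label{sec:main}

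The main result of the paper is the following.

\begin{theorem}\label{thm:main}
$\RCA_0$ proves that, for every infinite well-order $\alpha$ and every $\alpha$-graded family $B$, the following are equivalent.
\begin{enumerate}
\item $\RT_2(B)$,
\item $\forall k\,\RT_k(B)$,
\item $\KM(B)$,
\item $\FS(B)$,
\item $\TS(B)$,
\item $\forall X\exists Y(Y=X^{(\alpha)})$.
\end{enumerate}
\end{theorem}

By Proposition~\ref{prop:easy}, each of (1)--(4) implies (5). Theorem~\ref{thm:lower} shows that (5) implies (6), and Theorem~\ref{thm:upper} shows that (6) implies (1)--(4).

\begin{remark}\label{rem:hyp}
Neither well-foundedness nor gradedness can be dropped. Suppose that $L$ has a descending sequence $\alpha\succ\gamma_0\succ\gamma_1\succ\cdots$. Choose a spread set $H=\{x_0<x_1<\cdots\}\subseteq M$ with $\ell(x_i)>\gamma_i$. By \eqref{eq:chain}, $B|H$ is empty, so (1)--(5) hold vacuously.

Next let $L=\Nat$, and let $B$ consist of the sets $x_0\dots x_r$ with $r\geq 1$ and $x_0\succ\dots\succ x_{r-1}\prec x_r$. As $\prec$ varies, the trees of initial segments of these families have arbitrarily large countable height. But every infinite set has an infinite $\prec$-increasing subset, and on it $B$ consists of pairs. So $\ACA_0$ proves $\RT_2(B)$.
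\end{remark}

\subsection{Lower Bounds}

We present a jump hierarchy as the solution of a well-founded game. The solution can be computed from any bound on the least winning moves, and we show that a thin set supplies such a bound.

That sparse sets compute hyperarithmetical sets is classical (see \cite{Sol}). Using the small gaps of a tuple to code information into thin sets goes back to \cite{DDHMS}; see also \cite{CP,CGLP}. The difficulty here is that the hierarchy may not be assumed to exist while the bound is being verified. We deal with this by letting the position of least rank determine the color.

\begin{definition}
A \emph{ranked graph} $G$ is a binary relation $\to$ on $\Nat$ with a function $\rk\colon\Nat\to L$ such that $\rk(p)\le p$, and $p\to q$ implies $\rk(q)\prec\rk(p)$. It is \emph{$\alpha$-low} if for each $p$ there are infinitely many $\gamma$ with $\rk(p)\prec\gamma\prec\alpha$. A \emph{value function} for $G$ is a function $w\colon\Nat\to\Nat$ such that, for every $p$,
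\begin{equation}\label{eq:value}
w(p)=1+\min\{q:p\to q\text{ and }w(q)=0\}.
\end{equation}
Here and below, $1+\min\emptyset$ is read as $0$.
\end{definition}

Think of two players who take turns following edges, where a player who cannot move loses. Then $w(p)>0$ says that the player to move at $p$ wins, and $w(p)-1$ is the least winning move. The first lemma is the familiar translation of transfinite recursion into such games (compare \cite[Section V.8]{Sim}).

\begin{lemma}\label{lem:graphs}
Let $\alpha$ be infinite.
\begin{enumerate}
\item $(\RCA_0)$ For each $g\colon\Nat\to\Nat$ there is a ranked graph, with ranks among the first two elements of $L$, such that any value function computes the range of $g$.
\item $(\ACA_0)$ For each set $X$ and limit $\lambda\preceq\alpha$ there is a ranked graph $G(X,\lambda)$, with all ranks $\prec\lambda$, such that if $w$ is a value function, then $X^{(\lambda)}$ exists and is computable from $X\oplus w$. The graph is computable from $X$. Both computations are uniform, relative to the notation.
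\end{enumerate}
\end{lemma}

\begin{proof}
We code each vertex by a pair whose first coordinate is its rank, so that $\rk(p)\le p$. Numbers that code no vertex are isolated and have rank $0$.

For (1), take vertices $a_i$ of the second rank and $b_j$ of rank $0$, with $a_i\to b_j$ if and only if $g(j)=i$. Then $i$ is in the range of $g$ if and only if $w(a_i)>0$.

For (2), take vertices $S(\beta,\sigma)$, $T(\beta,e)$ and $F(\beta,e)$, of ranks $3\beta$, $3\beta+1$ and $3\beta+2$ respectively. Here $\beta\prec\lambda$, $e\in\Nat$, and $\sigma$ is a binary string that is an initial segment of $X\oplus Y$ for some $Y\subseteq\{\pair{\gamma,i}:\gamma\prec\beta\}$. The edges are:
\begin{itemize}
\item $F(\beta,e)\to T(\beta,e)$;
\item $T(\beta,e)\to S(\beta,\sigma)$, if $\{e\}^\sigma(0)$ halts within $|\sigma|$ steps;
\item $S(\beta,\sigma)\to T(\gamma,i)$, if $\gamma\prec\beta$ and $\sigma$ asserts $\pair{\gamma,i}\in Y$;
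\item $S(\beta,\sigma)\to F(\gamma,i)$, if $\gamma\prec\beta$ and $\sigma$ asserts $\pair{\gamma,i}\notin Y$.
\end{itemize}
Given $w$, put $Y=\{\pair{\beta,e}:\beta\prec\lambda,\ w(T(\beta,e))>0\}$, and let $Y_\beta$ be its restriction to first coordinates $\prec\beta$. We have $w(F(\gamma,i))>0$ if and only if $\pair{\gamma,i}\notin Y$. So $w(S(\beta,\sigma))=0$ if and only if $\sigma$ is an initial segment of $X\oplus Y_\beta$. Hence $\pair{\beta,e}\in Y$ if and only if $e\in(X\oplus Y_\beta)'$. This says that $X\oplus Y=X^{(\lambda)}$.
\end{proof}

\begin{lemma}[$\RCA_0$]\label{lem:bounded}
Let $G$ be a ranked graph and $b\colon\Nat\to\Nat$. There is a unique function $w^b$ such that, for all $p$,
$$w^b(p)=1+\min\{q<b(p):p\to q\text{ and }w^b(q)=0\}.$$
It is uniformly computable from $G$ and $b$. If $G$ has a value function $w\le b$, then $w=w^b$.
\end{lemma}

\begin{proof}
Given $p$, let $S_0=\{p\}$, and let $S_{i+1}$ be the set of $q$ such that $p'\to q$ and $q<b(p')$ for some $p'\in S_i$. These sets are finite, and their maximal ranks decrease as long as they are nonempty. So some $S_i$ is empty. The union of the $S_i$ is then a finite set closed under the edges that the equation uses. On it we solve the equation by finite recursion, in order of rank.

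Any two solutions on closed sets agree where both are defined, as one sees by considering a disagreement of least rank. This gives existence, by $\Delta^0_1$-comprehension, and uniqueness. A value function $w\le b$ satisfies the same equation, so it equals $w^b$.
\end{proof}

Now fix an $\alpha$-graded family $B$ and a ranked graph $G$. For each finite set $t$ define an approximation $w_t$ by recursion on the length of $t$:
$$w_\emptyset(p)=0,\qquad w_{yt}(p)=1+\min\{q<\ell(y):p\to q\text{ and }w_t(q)=0\}.$$
The next lemma is a version of Clote's generalized Limit Lemma \cite{Cl86}; related approximations are used in \cite{CZ,CVZ}. It matters for us that it needs a value function only on a part of the graph.

\begin{lemma}[$\RCA_0$]\label{lem:approx}
Let $D\subseteq\Nat$ be closed under $\to$, and let $w\colon\Nat\to\Nat$ satisfy \eqref{eq:value} at every $p\in D$. Let $H$ be infinite, let $u$ be a nonempty finite set with $\rho(u)\ne0$, and let $m\in\Nat$. Then there is $t\subseteq H$ such that $ut\in B$ and
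$$w_t(p)=w(p)\quad\text{for all }p\in D\text{ with }p<m\text{ and }\rk(p)\preceq\rho(u).$$
\end{lemma}

\begin{proof}
Let $m_0=\max(m,1+\max u)$. Given $m_i$, choose the least $y_i\in H$ such that $\ell(y_i)\ge m_i$ and $\ell(y_i)\ge w(p)$ for all $p<m_i$. Put $m_{i+1}=y_i+1$. Since $y_i\geq\ell(y_i)$, the sequence $u_i=uy_0\dots y_{i-1}$ is increasing. It is contained in $[0,\ell(y_i))$.

By well-foundedness there is a least $r$ with $\rho(u_r)=0$, and then $u_r\in B$. Put $t_i=y_i\dots y_{r-1}$. We show by downward induction on $i\le r$ that
$$w_{t_i}(p)=w(p)\quad\text{for all }p\in D\text{ with }p<m_i\text{ and }\rk(p)\preceq\rho(u_i).$$
For $i=r$, such a $p$ has rank $0$. It has no outgoing edge, so both sides are $0$.

Let $i<r$, let $p$ be as stated, and suppose $p\to q$ with $q<\ell(y_i)$. Then $q\in D$ and $q<m_{i+1}$. Also $\rk(q)\prec\rho(u_i)$ and $\rk(q)\le q<\ell(y_i)$, so \eqref{eq:ell} gives $\rk(q)\preceq\rho(u_{i+1})$. By the induction hypothesis, $w_{t_{i+1}}(q)=w(q)$. Therefore
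$$w_{t_i}(p)=1+\min\{q<\ell(y_i):p\to q\text{ and }w(q)=0\}.$$
This equals $w(p)$, because $w(p)\le\ell(y_i)$. The lemma follows with $t=t_0$.
\end{proof}

Let $\nu(x)$ be the largest $m\le x$ such that, for every $p<m$, more than $m$ elements $\gamma$ of $L$ satisfy
$$\gamma<\ell(x)\quad\text{and}\quad\rk(p)\prec\gamma\prec\alpha.$$
If $G$ is $\alpha$-low, then $\nu(x)$ tends to infinity. Indeed, for each $m$, $\Sigma^0_1$-bounding gives a number below which every $p<m$ has $m+1$ suitable elements $\gamma$, and $\ell(x)$ eventually exceeds that number.

Write $p\lhd q$ if $\rk(p)\prec\rk(q)$, or if $\rk(p)=\rk(q)$ and $p<q$. Every nonempty $\Sigma^0_1$-definable class of vertices has a $\lhd$-least element: minimize first the rank and then the vertex.

\begin{theorem}[$\RCA_0$]\label{thm:thin}
Let $B$ be $\alpha$-graded and let $G$ be an $\alpha$-low ranked graph. There is a coloring $c\colon B\to\Nat$ such that, if $c$ has an infinite thin set $H$, then $G$ has a value function. The coloring is uniformly computable from $L$, $\rho$ and $G$. The value function is uniformly computable from these data, $H$, and any color omitted on $B|H$.
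\end{theorem}

\begin{proof}
Let $s\in B$, $a=\min s$ and $m=\nu(a)$. Suppose that $m\ge1$, that $s$ has the form $ax_1\dots x_mt$, and that some $p<m$ satisfies $w_t(p)>x_1$. Take the $\lhd$-least such $p$ and put
$$c(s)=|\{i:1\le i\le m\text{ and }x_i<w_t(p)\}|-1.$$
In all other cases put $c(s)=0$.

Let $H$ be infinite and omit the color $j-1$, where $j\ge1$. Passing to a subset, we may assume that $H$ is spread. For each $p$, let $a_p$ be the least $a\in H$ with $\nu(a)>\max(p,j)$. Let $b(p)$ be the $(j\cdot\nu(a_p))$-th element of $H$ above $a_p$. We claim that $v=w^b$, which exists by Lemma~\ref{lem:bounded}, is a value function.

Call $p$ \emph{faulty} if $v(p)=0$ although there is $q$ with $p\to q$ and $v(q)=0$. The function $v$ satisfies \eqref{eq:value} at every vertex that is not faulty. Being faulty is a $\Sigma^0_1$ property. So if the claim fails, there is a $\lhd$-least faulty vertex $p$.

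Let $D$ consist of $p$ and its $\lhd$-predecessors. This set is closed under $\to$, and no edge leads from $D$ to $p$. Let $w$ agree with $v$ except at $p$, where
$$w(p)=1+\min\{q:p\to q\text{ and }v(q)=0\}.$$
Then $w$ satisfies \eqref{eq:value} throughout $D$. Since $v(p)=0$, we have $w(p)>b(p)$.

Put $a=a_p$ and $m=\nu(a)$. List $D\cap[0,m)$ as $p_1\lhd\dots\lhd p_r=p$, so that $r\le m$. Define
$$z_0=a+1,\qquad z_i=\max(z_{i-1},w(p_i))\quad(1\le i\le r).$$
As $z_r>b(p)$, the interval $[z_0,z_r)$ contains at least $jm$ elements of $H$. Hence some interval $[z_{i-1},z_i)$ contains $j$ elements $x_1<\dots<x_j$ of $H$. For this $i$ we have $z_i=w(p_i)$. Choose further elements $x_{j+1}<\dots<x_m$ of $H$ above $z_r$, and let $u=ax_1\dots x_m$.

By the definition of $\nu(a)$, there are $m+1$ elements $\gamma<\ell(a)$ strictly between $\rk(p)$ and $\alpha$. So \eqref{eq:chain} gives $\rho(u)\succ\rk(p)$. By Lemma~\ref{lem:approx} there is $t\subseteq H$ such that $ut\in B$ and $w_t$ agrees with $w$ on $p_1,\dots,p_r$.

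We compute $c(ut)$. The vertices below $m$ that $\lhd$-precede $p_i$ are $p_1,\dots,p_{i-1}$, and on each of them $w_t$ is at most $z_{i-1}\le x_1$. On the other hand, $w_t(p_i)=z_i>x_1$. So $p_i$ determines the color. Exactly $j$ of $x_1,\dots,x_m$ lie below $z_i$, and therefore $c(ut)=j-1$. This contradicts the choice of $j$.
\end{proof}

\begin{theorem}[$\RCA_0$]\label{thm:lower}
If $\alpha$ is infinite and $B$ is $\alpha$-graded, then $\TS(B)$ implies $\J(\alpha)$.
\end{theorem}

\begin{proof}
The graphs of Lemma~\ref{lem:graphs}(1) are $\alpha$-low. So by Theorem~\ref{thm:thin} the range of every function exists, which gives $\ACA_0$ \cite[Lemma III.1.3]{Sim}. We can now write $\alpha=\lambda+n$ with $\lambda$ a limit. Each graph $G(X,\lambda)$ is $\alpha$-low and hence has a value function. Thus $\J(\lambda)$ holds by Lemma~\ref{lem:graphs}(2), and $\J(\alpha)$ follows by (J1).
\end{proof}

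\subsection{Upper Bounds}

The converse does not need gradedness.

\begin{theorem}[$\RCA_0$]\label{thm:upper}
Let $\alpha$ be infinite and let $B$ be the family of an $\alpha$-rank. Then $\J(\alpha)$ implies $\forall k\,\RT_k(B)$, $\KM(B)$ and $\FS(B)$.
\end{theorem}

For finite colorings, bounds of this kind are in \cite{Cl84,CVZ}. We use an effective form of the ultrafilter proof of Ramsey Theorem, with limits taken in $\Nat\cup\{\infty\}$. This treats the three principles together and gives the exact bound needed in Section~\ref{sec:weihrauch}.

\begin{lemma}[$\ACA_0$]\label{lem:upper}
Let $B$ be the family of an $\alpha$-rank $\rho$, let $c\colon B\to\Nat$, let $M$ be infinite, and let $k,r\in\Nat$. Let $\lambda$ be a limit, in $L$ or in a well-order end-extending it, such that $\rho(u)\prec\lambda$ whenever $|u|\ge r$. Suppose that $Z$ computes these data and the notation, and that $Z^{(\lambda)}$ exists.

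Then $Z^{(\lambda)}$ uniformly computes a set $P=\{x_0<x_1<\cdots\}\subseteq M$, with $x_0>x_{-1}:=k$, and a function $d\colon[P]^r\to\Nat$ such that every $s\in B|P$ with $|s|\ge r$ satisfies one of the following. Here $s{\restriction}r$ denotes the first $r$ elements of $s$.
\begin{enumerate}
\item[(a)] $c(s)=d(s{\restriction}r)$.
\item[(b)] $x_{i-1}<c(s)<x_{i+1}$ for some $x_i\in s\setminus(s{\restriction}r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a collection of sets \emph{consistent} if the intersection of $M$ with any finitely many of them is infinite. Well-order the finite sets $u$ with $\rho(u)\prec\lambda$, first by rank and then by code. Along this order we define a value $c^*(u)\in\Nat\cup\{\infty\}$ and a collection $\mathcal F_u$.

If $\rho(u)=0$, let $c^*(u)$ be the color of the initial segment of $u$ that lies in $B$, and let $\mathcal F_u=\emptyset$. Otherwise the sets
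$$A(u,i)=\{x>\max u:c^*(ux)=i\}\qquad(i\in\Nat)$$
are already defined, with $\max\emptyset=-1$. Let $\mathcal E_u$ be the union of the $\mathcal F_v$ for $v$ preceding $u$. If $\mathcal E_u\cup\{A(u,i)\}$ is consistent for some $i$, take the least such $i$ and put $c^*(u)=i$ and $\mathcal F_u=\{A(u,i)\}$. If there is no such $i$, put $c^*(u)=\infty$ and $\mathcal F_u=\{\Nat\setminus A(u,i):i\in\Nat\}$.

Let $K_\beta$ be the restriction of $c^*$ to sets of rank $\prec\beta$. The sets $A(v,i)$ with $0\prec\rho(v)\preceq\beta$ are uniformly computable from $Z\oplus K_\beta$. A set $u$ of rank $\beta$ has only finitely many predecessors of rank $\beta$. Given their values, the consistency of $\mathcal E_u\cup\{A(u,i)\}$ is $\Pi^0_2$ in $Z\oplus K_\beta$, and the existence of such an $i$ is $\Sigma^0_3$. So level $\beta$ of $c^*$ is uniformly computable from $(Z\oplus K_\beta)'''$. By (J2), $c^*$ exists and is uniformly computable from $Z^{(\lambda)}$.

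We check by arithmetical transfinite induction that each $\mathcal E_u\cup\mathcal F_u$ is consistent. Consistency concerns finite subcollections only, so the induction hypothesis makes $\mathcal E_u$ consistent. The only case that needs an argument is $c^*(u)=\infty$. Fix $m$ and a finite part of $\mathcal E_u$. For each $i<m$, some finite part of $\mathcal E_u$ has finite intersection with $M\cap A(u,i)$. Intersect $M$ with all of these finite parts. The result is infinite, and almost all its elements lie outside $\bigcup_{i<m}A(u,i)$, as required. It follows that the union of all the $\mathcal F_u$ is consistent.

Now let $x_i$ be the least $x\in M$ above $x_{i-1}$ such that, for all $u\subseteq\{x_0,\dots,x_{i-1}\}$ with $|u|\ge r$:
\begin{enumerate}
\item[(i)] if $c^*(u)$ is finite, then $x>c^*(u)$;
\item[(ii)] if $c^*(u)$ is finite and $\rho(u)\ne0$, then $c^*(ux)=c^*(u)$;
\item[(iii)] if $c^*(u)=\infty$, then $c^*(ux)>x_{i-1}$, the value $\infty$ being allowed.
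\end{enumerate}
Such an $x$ exists by consistency, and it can be found using $Z$ and $c^*$. For $u\in[P]^r$, let $d(u)=c^*(u)$ if this is finite, and $d(u)=0$ otherwise.

Let $s\in B|P$ with $|s|\ge r$. Since $c^*(s)=c(s)$ is finite, $s$ has a shortest initial segment $v$ such that $|v|\ge r$ and $c^*(v)$ is finite. By (ii), $c(s)=c^*(v)$. If $|v|=r$, then (a) holds. Otherwise $v=ux_i$ with $|u|\geq r$ and $c^*(u)=\infty$. Then (iii) at step $i$ and (i) at step $i+1$ give (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
$\J(\alpha)$ implies $\ACA_0$ and, by (J1), $\J(\alpha+\omega)$. So Lemma~\ref{lem:upper} applies with $\lambda=\alpha+\omega$ and any $r$.

For a $k$-coloring take $r=0$. Case (b) would give $c(s)>k$, so $P$ is homogeneous. For a regressive coloring take $r=1$. Case (b) would give $c(s)>\min s$, so the color depends only on the minimum. For $\FS(B)$ take $r=0$. In case (b), if $c(s)\in P$ then $c(s)=x_i\in s$. Hence $P\setminus\{d(\emptyset)\}$ is free.
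\end{proof}

\section{The Rainbow Ramsey Theorem for coloring exactly $\alpha$-large sets}

In this section $L$ carries an arbitrary system of fundamental sequences. We write $\alpha\succ\omega$ to mean that some $\beta\prec\alpha$ is infinite. By Theorem~\ref{thm:cglp}, this hypothesis cannot be weakened to $\alpha\succeq\omega$ in the next result.

\begin{theorem}\label{thm:rainbow}
$\RCA_0$ proves that, for every well-order $\alpha\succ\omega$, every system of fundamental sequences and every $k\ge2$, the following are equivalent.
\begin{enumerate}
\item $\RRT_k(!\alpha)$,
\item $\forall X\exists Y(Y=X^{(\alpha)})$.
\end{enumerate}
\end{theorem}

Patey \cite{Pat} derived the Thin Set Theorem for $n$-tuples from the Rainbow Ramsey Theorem for $(n+1)$-tuples. We apply his coloring at the first point where the descent from $\alpha$ meets a successor.

\begin{lemma}[$\RCA_0$]\label{lem:rainbow}
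Let $c_\delta\colon[\Nat]^{!\delta}\to\Nat$, for $\delta\prec\alpha$, be a sequence of colorings. There is a $2$-bounded coloring $g$ of $[\Nat]^{!\alpha}$, computable from the data, with the following property. From the data, an infinite rainbow $H$ for $g$, and any $\beta\prec\alpha$, one can uniformly compute some $\delta$ with $\beta\preceq\delta\prec\alpha$, a tail of $H$, and a color that $c_\delta$ omits on that tail.
\end{lemma}

\begin{proof}
Call $u$ \emph{critical} if $\alpha[u]$ is a successor and $\alpha[u']$ is a limit for every proper initial segment $u'$ of $u$. A set has at most one critical initial segment. Suppose that $s\in[\Nat]^{!\alpha}$ has a critical initial segment $u$, with $\alpha[u]=\delta+1$. Then $s=uyt$ with $t$ exactly $\delta$-large. If $c_\delta(t)=\pair{x,y}$ for some $x$ with $\max u<x<y$, let $g(s)$ be the code of $uxt$. In all other cases let $g(s)$ be the code of $s$.

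The set $uxt$ determines $u$, $\delta$ and $t$, and hence $y$. So each code is the color of at most one set besides the set that it codes, and $g$ is $2$-bounded. In the situation above, $uxt$ is also exactly $\alpha$-large. Its color is its own code, because the second coordinate of $c_\delta(t)$ is not $x$. Thus $g(uxt)=g(uyt)$.

Given $H$ and $\beta$, start with $u=\emptyset$. While $\alpha[u]$ is a limit, append an element $z$ of $H$ with $\alpha[u][z]\succ\beta$. By well-foundedness this stops at a critical $u\subseteq H$ with $\alpha[u]=\delta+1\succ\beta$. Let $x<y$ be the next two elements of $H$. Since $H$ is a rainbow, $c_\delta$ omits $\pair{x,y}$ on the part of $H$ above $y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rainbow}]
That (2) implies (1) follows from Theorem~\ref{thm:upper} and Proposition~\ref{prop:easy}. Assume (1). Then $\RRT_2(!\alpha)$ holds.

Given ranked graphs $G_\delta$ for $0\prec\delta\prec\alpha$, let $c_\delta$ be the coloring that the proof of Theorem~\ref{thm:thin} defines from $[\Nat]^{!\delta}$ and $G_\delta$. Let $c_0$ be constant. The definition is uniform in $\delta$, and it makes sense whether or not $G_\delta$ is $\delta$-low.

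First let all the $G_\delta$ be the graph that Lemma~\ref{lem:graphs}(1) associates with a given function. Apply Lemma~\ref{lem:rainbow} with an infinite $\beta\prec\alpha$. The resulting $\delta$ is infinite, so $G_\delta$ is $\delta$-low, and it has a value function by Theorem~\ref{thm:thin}. This proves $\ACA_0$.

Next fix $X$. For infinite $\delta=\mu+i$, with $\mu$ a limit, let $G_\delta=G(X,\mu)$, which is $\delta$-low. For finite $\delta$ take a graph without edges. Let $H$ be an infinite rainbow for the resulting coloring $g$. For a limit $\beta\prec\alpha$, Lemma~\ref{lem:rainbow} returns some $\delta=\mu+i$ with $\mu\succeq\beta$. By Theorem~\ref{thm:thin} and Lemma~\ref{lem:graphs}(2), $X^{(\beta)}$ exists. Moreover it is computable, uniformly in $\beta$, from $X$, $H$, the notation and the fundamental sequences.

Let $\alpha^-$ be the supremum of the limits strictly below $\alpha$. By uniqueness the sets $X^{(\beta)}$ just obtained cohere, and their union is $X^{(\alpha^-)}$. So $\J(\alpha^-)$ holds. No limit lies strictly between $\alpha^-$ and $\alpha$, so $\alpha$ is at most $\alpha^-+\omega$. Now (J1) gives $\J(\alpha)$.
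\end{proof}

A \emph{barrier} on $\Nat$ is a family of nonempty finite sets, none contained in another, such that every infinite set has an initial segment in the family. Ramsey Theorem for all barriers is known to be equivalent to $\ATR_0$ (see \cite{Sim,CG}). The same holds for the three weaker principles.

\begin{corollary}
Over $\RCA_0$, each of $\TS(B)$, $\FS(B)$ and $\RRT_2(B)$, asserted for all barriers $B$ on $\Nat$, is equivalent to $\ATR_0$.
\end{corollary}

\begin{proof}
Recall that $\ATR_0$ is equivalent to $\J(\alpha)$ for all well-orders $\alpha$. In $\ATR_0$, the Kleene--Brouwer order on the proper initial segments of members of a barrier, with a least element added, provides a rank for that barrier. So Theorem~\ref{thm:upper} and Proposition~\ref{prop:easy} apply. (The order is finite only for the barrier of singletons, whose empty set can be given rank $\omega$.)

Conversely, let $\alpha$ be infinite. When $\rho(s)\neq0$, let $\rho(sx)$ be the $\prec$-largest $\beta\prec\rho(s)$ with $\beta\le x$. This defines an $\alpha$-rank with $\ell(x)=x$, so its family $B$ is graded. Moreover $\rho(sx)$ is monotone in both $\rho(s)$ and $x$. If $t\subsetneq s\in B$, then $t$ dominates $s{\restriction}|t|$ pointwise, so $\rho(t)\succeq\rho(s{\restriction}|t|)\ne0$. Thus $B$ is a barrier, and each of $\TS(B)$ and $\FS(B)$ gives $\J(\alpha)$. Finally, $B'=\{xt:t\in B,\ x<\min t\}$ is also a barrier. The coloring of Lemma~\ref{lem:rainbow}, with $u=\emptyset$, shows that $\RRT_2(B')$ implies $\TS(B)$.
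\end{proof}

\section{Graded families and Weihrauch reducibility}\label{sec:weihrauch}

We now work in the standard model. We assume that the notation and $\rho$ are computable, that $B$ is $\alpha$-graded, and that $\alpha=\lambda+n$ with $\lambda$ a limit.

A problem $\mathsf P$ is \emph{Weihrauch reducible} to $\mathsf Q$, written $\mathsf P\le_W\mathsf Q$, if there are Turing functionals $\Phi$ and $\Theta$ as follows. For every instance $I$ of $\mathsf P$, $\Phi(I)$ is an instance of $\mathsf Q$, and $\Theta(I\oplus S)$ solves $I$ whenever $S$ solves $\Phi(I)$.

Let $\RT^{m}_k*\TJ^\lambda$ be the following problem. An instance is a pair $(X,e)$ such that $\{e\}^{X^{(\lambda)}}$ is a coloring $[\Nat]^m\to k$. A solution consists of $X^{(\lambda)}$ and an infinite homogeneous set for that coloring.

\begin{theorem}\label{thm:weihrauch}
For every $k\ge2$,
$$\RT_k(B)\ \equiv_W\ \RT^{n+1}_k*\TJ^\lambda.$$
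In particular, $\RT_k(!\omega)\equiv_W\RT^1_k*\TJ^\omega$.
\end{theorem}

\begin{proof}
Let $(M,c)$ be an instance of $\RT_k(B)$. Thin out $M$ so that it is spread and $\ell(\min M)$ exceeds $n+1$ fixed elements of $L$ other than $0$ and $\alpha$. By \eqref{eq:chain}, every $(n+1)$-subset of $M$ then has nonzero rank. Since ranks decrease, every set with at least $n+1$ elements has rank $\prec\lambda$.

Apply Lemma~\ref{lem:upper} with $r=n+1$ and $Z=M\oplus c$. Every $s\in B|P$ has more than $n+1$ elements, and case (b) is impossible. So $c(s)=d(s{\restriction}(n+1))$ on $B|P$. Every $(n+1)$-subset of $P$ is an initial segment of a member of $B|P$, so $d$ takes values below $k$. Transport $d$ to $\Nat$ along the enumeration of $P$. This gives an instance $(Z,e)$ of $\RT^{n+1}_k*\TJ^\lambda$, and any solution uniformly computes a homogeneous set for $c$.

\medskip
For the converse, let $(X,e)$ be an instance of $\RT^{n+1}_k*\TJ^\lambda$, with coloring $d$. Let $w$ be the value function of the $\alpha$-low graph $G(X,\lambda)$, and let $w_t$ and $\nu$ be as in Section~\ref{sec:main}. By Lemma~\ref{lem:graphs}(2) we can uniformly find a functional $\Psi$, with $X$ as an additional oracle, such that $\Psi^w=d$. We assume that a computation of at most $m$ steps queries its oracle only at arguments below $m$.

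We first slow $d$ down. For a function $v$, let $\pi^v(x)$ be the largest $h\le\nu(x)$ such that $\Psi^v$ halts within $\nu(x)$ steps on every $(n+1)$-subset of $[0,h]$. If there is no such $h$, let $\pi^v(x)=0$. Since $d$ is total, $\pi^w(x)$ tends to infinity. For $u=x_0\dots x_n$ let
$$f^v(u)=\Psi^v(\pi^v(x_0),\dots,\pi^v(x_n)),$$
provided that the arguments are strictly increasing and that the computation halts within $\nu(x_n)$ steps with a value below $k$. Otherwise let $f^v(u)=0$.

Let $\varepsilon^v(u,y)$ be $1$ if $v(p)>y$ for some $p<\nu(x_n)$, and $0$ otherwise. For $s\in B$ of the form $uyt$ with $|u|=n+1$, put
$$c(s)=f^{w_t}(u)+\varepsilon^{w_t}(u,y)\pmod k.$$
Give shorter members of $B$ the color $0$. The coloring $c$ is uniformly computable from $(X,e)$.

Let $H$ be infinite and homogeneous for $c$, with color $i$. We thin out $H$ computably so that it is spread, $\nu$ is increasing on it, $\nu(\min H)>n$, and $\ell(\min H)$ exceeds the elements $\lambda,\lambda+1,\dots,\lambda+n$ of $L$.

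Take $u=x_0\dots x_n\subseteq H$ and $y\in H$ above $x_n$. Then $\rho(x_0\dots x_{n-1})\succeq\lambda$; this is trivial for $n=0$ and follows from \eqref{eq:chain} otherwise. Let $p<\nu(x_n)$. At least $n+2$ elements $\gamma<\ell(x_n)$ lie strictly between $\rk(p)$ and $\alpha$, and at most $n$ of them are $\succeq\lambda$. So two of them satisfy $\lambda\succ\gamma\succ\gamma'\succ\rk(p)$. Two applications of \eqref{eq:ell} give $\rho(u)\succeq\gamma$ and $\rho(uy)\succeq\gamma'\succ\rk(p)$.

By Lemma~\ref{lem:approx}, there is therefore $t\subseteq H$ such that $uyt\in B$ and $w_t$ agrees with $w$ below $\nu(x_n)$. As $\nu$ is increasing on $H$, both $f^v(u)$ and $\varepsilon^v(u,y)$ depend only on the values of $v$ below $\nu(x_n)$. Hence
$$f^w(u)+\varepsilon^w(u,y)\equiv i\pmod k$$
for all such $u$ and $y$. For fixed $u$ and large $y$ the second term vanishes, so $f^w(u)=i$. Since $k\ge2$, it follows that $\varepsilon^w(u,y)=0$ for \emph{every} $y\in H$ above $u$.

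Given $p$, find $x_0<\dots<x_n<y$ in $H$ with $\nu(x_n)>p$, and put $b(p)=y$. We have just shown that $w\le b$. By Lemma~\ref{lem:bounded}, $X\oplus H$ uniformly computes $w$, and with it $X^{(\lambda)}$ and $\pi^w$. Finally, compute an infinite $H_1\subseteq H$ on which $\pi^w$ is positive and strictly increasing. For $u\in[H_1]^{n+1}$ we have $d(\pi^w[u])=f^w(u)=i$. So the image $\pi^w[H_1]$ is homogeneous for $d$.
\end{proof}

Theorem~\ref{thm:weihrauch} reduces questions about $\RT_k(B)$ to the finite-dimensional theory, relativized to the $\lambda$-th jump. We give two applications. The first uses the relativized forms of the following known results.

\begin{theorem}[Jockusch \cite{Joc}; Cholak--Jockusch--Slaman \cite{CJS}; Wang \cite{Wang}]\label{thm:finite}
Let $Z$ and $A$ be sets.
\begin{enumerate}
\item For $m\ge2$ there is a $Z$-computable $2$-coloring of $[\Nat]^m$ such that $Z^{(m-2)}\le_TZ\oplus H$ for every infinite homogeneous $H$.
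\item If $m\ge2$ and $A\not\le_TZ^{(m-2)}$, then every $Z$-computable finite coloring of $[\Nat]^m$ has an infinite homogeneous $H$ with $A\not\le_TZ\oplus H$.
\item If $m\ge1$ and $A\not\le_TZ$, then every $Z$-computable $d\colon[\Nat]^m\to\Nat$ has an infinite free set $H$ with $A\not\le_TZ\oplus H$.
\end{enumerate}
\end{theorem}

Say that a principle \emph{codes} $A$ if it has a computable instance all of whose solutions compute $A$.

\begin{corollary}\label{cor:codes}
Let $k\ge2$.
\begin{enumerate}
\item $\RT_k(B)$ codes $A$ if and only if $A\le_T\emptyset^{(\lambda+\max(n-1,0))}$.
\item $\TS(B)$ codes $A$ if and only if $A\le_T\emptyset^{(\lambda)}$, and likewise for $\FS(B)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $Z=\emptyset^{(\lambda)}$. For $n\ge1$, part (1) follows from Theorem~\ref{thm:weihrauch} and Theorem~\ref{thm:finite}(1),(2) with $m=n+1$. For $n=0$ it follows from Theorem~\ref{thm:weihrauch}, since a $Z$-computable finite coloring of $\Nat$ has an infinite $Z$-computable color class.

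For (2), the coloring given by Theorem~\ref{thm:thin} for $G(\emptyset,\lambda)$ is computable. Each of its infinite thin sets, and hence each of its infinite free sets, computes $Z$. Conversely, let $A\not\le_TZ$ and let $(M,c)$ be a computable instance. Thin out $M$ as at the start of the proof of Theorem~\ref{thm:weihrauch}, and apply Lemma~\ref{lem:upper} with $r=n+1$ to get $P,d\le_TZ$. Theorem~\ref{thm:finite}(3), transported to $P$, gives an infinite $d$-free set $H\subseteq P$ with $A\not\le_TH$. In both cases (a) and (b) of the lemma, $c(s)\in H$ implies $c(s)\in s$ for $s\in B|H$. So $H$ is free for $c$, and $H\setminus\{\min H\}$ is thin.
\end{proof}

The second application shows that the number of colors matters, already for $\RT_k(!\omega)$.

\begin{corollary}
If $\alpha$ is a limit and $k\ge2$, then $\RT_{k+1}(B)\not\le_W\RT_k(B)$.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:weihrauch} gives functionals $\Phi,\Theta$ reducing $\RT^1_{k+1}*\TJ^\alpha$ to $\RT^1_k*\TJ^\alpha$. An instance $(\emptyset,e)$ is sent to an instance $(Y,e')$ with $Y$ computable, so $Y^{(\alpha)}$ is computable from $\emptyset^{(\alpha)}$ uniformly in $e$. With oracle $\emptyset^{(\alpha)}$, for each $i<k$, run $\Theta$ on $(\emptyset,e)$, $Y^{(\alpha)}$ and the $i$-th color class of $\{e'\}^{Y^{(\alpha)}}$. Let $z_i$ be the first number, if any, found to belong to the proposed homogeneous set.

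By the Recursion Theorem, choose $e$ so that $d=\{e\}^{\emptyset^{(\alpha)}}$ behaves as follows: $d(x)$ is the least color different from $d(z_i)$ for all $z_i<x$ found within $x$ steps. Then $d$ is a total $(k+1)$-coloring, and each color $d(z_i)$ occurs only finitely often. But the $i$-th class is infinite for some $i<k$. For this $i$, the number $z_i$ exists and lies in an infinite $d$-homogeneous set, a contradiction.
\end{proof}

\section{Conclusion and Future Research}

For every infinite well-order $\alpha$, closure under the $\alpha$-th jump is the exact strength of the Ramsey, Regressive Ramsey, Free Set and Thin Set Theorems on any $\alpha$-graded family. Above $\omega$ it is also the strength of the Rainbow Ramsey Theorem for exactly $\alpha$-large sets. In a single application the principles differ: by Corollary~\ref{cor:codes}, at $\lambda+2$ Ramsey Theorem codes $\emptyset^{(\lambda+1)}$ and the Free Set Theorem does not.

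We leave two questions about rainbows. First, for computable data, the proof of Theorem~\ref{thm:rainbow} shows that $\RRT_2(!\alpha)$ codes $\emptyset^{(\alpha^-)}$. When $\alpha$ is a limit of limits we have $\alpha^-=\alpha$, and this is optimal by Proposition~\ref{prop:easy} and Corollary~\ref{cor:codes}. We do not know whether $\RRT_2(!(\lambda+\omega))$ codes anything beyond $\emptyset^{(\lambda)}$ for a limit $\lambda$.

Second, Lemma~\ref{lem:rainbow} uses the fact that, after a successor step, the remaining family does not depend on the element just chosen. Uniform families need not have this property. We do not know whether Theorem~\ref{thm:rainbow} holds for all of them.

\end{document}
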